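\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\EKP}{EKP}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem*{TheoremN}{Theorem}
\newtheorem*{corollaryN}{Corollary}
\theoremstyle{definition}
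\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\setlist[enumerate]{topsep=0em,itemsep=0em,parsep=0em,label=$(\alph*)$}

\begin{document}

\title[AR-components of prescribed width]{Extensions of bricks and AR-components of prescribed width for generalized Kronecker quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G60, 16G70}

\begin{abstract}
Let $\cK_r$ be the Kronecker algebra with $r \geq 3$ arrows over an algebraically closed field $k$. By a theorem of Bissinger, the regular Auslander-Reiten components of any given width $n \in \NN_0$ are in bijection with $k$. We give a short proof that treats all $n$ at once and needs no covering theory. The components are obtained from a symmetric $2\times 2$-matrix and a single non-split extension. They have quasi-rank $1-n$, so that every integer $\leq 1$ is the quasi-rank of exactly $|k|$ regular components.
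\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$, with no restriction on its characteristic, and an integer $r \geq 3$. We write $\cK_r$ for the path algebra of the quiver $\Gamma_r$ that consists of $r$ arrows $\gamma_1,\ldots,\gamma_r \colon 1 \to 2$. All regular components of its Auslander-Reiten quiver have the same shape $\ZZ A_\infty$ \cite{Ri2}, so numerical invariants are needed to tell them apart.

We consider two such invariants. Kerner's quasi-rank \cite{Ker1} of a regular component $\cC$ is
\[ \rk(\cC) = \min \{ l \in \ZZ \mid \rad(X,\tau^m X) \neq 0 \text{ for all } m \geq l\},\]
where $X \in \cC$ is quasi-simple and $\rad$ stands for the non-invertible homomorphisms. Worch's width $\cW(\cC)$ \cite{Wor} counts the quasi-simple modules of $\cC$ that lie neither in the class $\EKP$ of modules with the equal kernels property nor in the class $\EIP$ of modules with the equal images property. Our aim is a short proof of the main theorem of \cite{Bi2}.

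\begin{TheoremN}[Bissinger]
For every $n \in \NN_0$, the set of regular components $\cC$ of $\cK_r$ with $\cW(\cC) = n$ is in bijection with $k$.
\end{TheoremN}

The proof in \cite{Bi2}, the only one we know of, lifts the width to the universal cover of $\Gamma_r$. Representations are glued there along leaves of their supports, and quasi-simplicity is deduced from Chen's results on dimension vectors \cite{Chen}. Odd and even widths are reached in two rounds. An action of $\mathrm{GL}_r(k)$, a fixed point theorem for trees and the dimension of a homogeneous space then provide $|k|$ components. Width $0$ requires a separate argument based on \cite{Bi1}, and Liu \cite{Liu} has since shown that this width does not occur on the cover.

We keep one idea of \cite{Bi2}: a module of large quasi-length is enlarged to a quasi-simple module with the same distances to $\EKP$ and $\EIP$. We carry it out over $\cK_r$ itself. A symmetric $2 \times 2$-matrix presents pairwise orthogonal bricks $Z_\lambda$, $\lambda \in k$, with $Z_\lambda \in \EKP$ and $\tau Z_\lambda \in \EIP$. For $\lambda \neq 0$ we take a non-split extension
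\[ 0 \to Z_\lambda \to E_\lambda \to Z_0[n+1] \to 0,\]
where $Z_0[n+1]$ has quasi-socle $Z_0$ and quasi-length $n+1$. Since there are no non-zero maps from $\EIP$ to $\EKP$, the modules $E_\lambda$ turn out to be quasi-simple and to lie in distinct components of width $n$. For $n = 0$ this is an instance of Ringel's simplification \cite{Ri1}, which was applied to components of width $0$ in \cite{Bi1}. Apart from textbook Auslander-Reiten theory, we only use the result of Worch that makes the width well defined.

The quasi-rank of our components can be read off from the construction, which gives the following.

\begin{corollaryN}
Every integer $q \leq 1$ is the quasi-rank of exactly $|k|$ regular components of $\cK_r$.
\end{corollaryN}

Larger values do not occur \cite{Ker1}. Kerner and Lukas \cite[3.1]{KerLuk} showed that the quasi-rank is not bounded below, and \cite{Bi2} obtains the count $|k|$ for windows of four consecutive values.

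\section{Preliminaries}

\subsection{Notation and regular components}

Modules are finite-dimensional left $\cK_r$-modules, identified with representations $M = (M_1,M_2,(M(\gamma_i))_i)$ of $\Gamma_r$. We write $\Ext$ for $\Ext^1$ and $(-)^\ast$ for the $k$-dual. Put $V := \bigoplus_{i=1}^r k\gamma_i$. The indecomposable projective modules are $P_1 = \cK_r e_2$, with spaces $(0,k)$, and $P_2 = \cK_r e_1$, with spaces $(k,V)$. Thus $\End(P_i) = k$ and $\Hom(P_1,P_2) = V$.

A module is regular if its indecomposable summands lie in regular components. The quasi-simple modules form the bottom rows of these components. We need the following standard facts, for which we refer to \cite[VII.1, VIII.2]{ASS}, \cite[XVIII.1]{SS} and \cite{Ker2}.

\begin{enumerate}[label=(R\arabic*)]
\item The algebra $\cK_r$ is hereditary and $\tau M \cong \Ext(M,\cK_r)^\ast$. An indecomposable module $M$ with $\Ext(M,M) \neq 0$ is regular.
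\item The category of regular modules is closed under extensions. On it, $\tau$ and $\tau^{-1}$ are quasi-inverse equivalences that preserve short exact sequences.
\item Each quasi-simple module $X$ starts a chain $X = X[1] \subset X[2] \subset \cdots$ of irreducible inclusions of indecomposable modules, and $X[i+1]/X[i] \cong \tau^{-i}X$.
\item If $E$ is regular and indecomposable but not quasi-simple, there is an irreducible epimorphism from $E$ onto an indecomposable module $F$ that embeds into $\tau^{-1}E$. (If $E = X[l]$, then $F = (\tau^{-1}X)[l-1]$.)
\end{enumerate}

\subsection{The width}

For $\alpha = \sum_i \alpha_i\gamma_i \in V$ let $M^\alpha := \sum_i \alpha_i M(\gamma_i) \colon M_1 \to M_2$.

\begin{Definition}[{\cite[2.1]{Wor}}]
A module $M$ belongs to $\EKP$ (resp.\ $\EIP$) if $M^\alpha$ is injective (resp.\ surjective) for every $\alpha \in V \setminus \{0\}$.
\end{Definition}

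By \cite[3.3]{Wor}, a regular component $\cC$ meets $\EKP$ in the successors of a unique quasi-simple module $M_\cC$, and it meets $\EIP$ in the predecessors of a unique quasi-simple module $W_\cC$. In particular,
\begin{equation}\label{cones}
\tau^i M_\cC \in \EKP \iff i \leq 0, \qquad \tau^i W_\cC \in \EIP \iff i \geq 0 .
\end{equation}
The width of $\cC$ is determined by $\tau^{\cW(\cC)+1}M_\cC = W_\cC$. We include the proof of the following known properties, cf.\ \cite{Wor}.

\begin{Lemma}\label{Torsion}
The class $\EKP$ is closed under submodules and extensions, and $\EIP$ is closed under factor modules and extensions. Moreover $\EKP \cap \EIP = \{0\}$, and hence $\Hom(L,M) = 0$ for $L \in \EIP$ and $M \in \EKP$.
\end{Lemma}

\begin{proof}
The closure properties follow from the snake lemma. Suppose that $0 \neq M \in \EKP \cap \EIP$, so that $M^\alpha$ is bijective for all $\alpha \neq 0$. If $c$ is an eigenvalue of $M(\gamma_2)^{-1}M(\gamma_1)$, then $M(\gamma_1) - cM(\gamma_2)$ is not injective, a contradiction. For the last claim, note that the image of a map $L \to M$ lies in both classes.
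\end{proof}

\section{A family of bricks}

\begin{Definition}
For $\lambda \in k$ we set
\[ A_\lambda := \begin{pmatrix} \gamma_1 & \gamma_2 \\ \gamma_2 & \gamma_3 + \lambda\gamma_2 \end{pmatrix} \colon P_1^2 \to P_2^2 \qquad \text{and} \qquad Z_\lambda := \coker A_\lambda .\]
\end{Definition}

Explicitly, $(Z_\lambda)_1 = k^2$, $(Z_\lambda)_2 = V^2/A_\lambda k^2$, and $Z_\lambda^\alpha$ sends $(x,y)$ to the class of $(x\alpha,y\alpha)$. Distinguishing the cases $t \neq 0$ and $t = 0$, we see:
\begin{equation}\label{independent}
\text{for } (s,t) \neq 0, \text{ the entries } s\gamma_1 + t\gamma_2,\ (s+\lambda t)\gamma_2 + t\gamma_3 \text{ of } A_\lambda \tbinom{s}{t} \text{ are linearly independent.}
\end{equation}
In particular $A_\lambda$ is injective, and $Z_\lambda$ has dimension vector $(2,2r-2)$. Applying $\Hom(-,M)$ to the resolution $0 \to P_1^2 \to P_2^2 \to Z_\lambda \to 0$ gives an exact sequence, natural in $M$,
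\begin{equation}\label{resolution}
0 \to \Hom(Z_\lambda,M) \to M_1^2 \xrightarrow{\ A_\lambda^{\mathrm{tr}}\ } M_2^2 \to \Ext(Z_\lambda,M) \to 0 .
\end{equation}

\begin{proposition}\label{Bricks}
Let $\lambda,\mu \in k$.
\begin{enumerate}
\item We have $\End(Z_\lambda) = k$, and $\Hom(Z_\lambda,Z_\mu) = 0$ if $\lambda \neq \mu$.
\item We have $\Ext(Z_\lambda,Z_\mu) \neq 0$, and $Z_\lambda$ is regular.
\item We have $Z_\lambda \in \EKP$ and $\tau Z_\lambda \in \EIP$.
\item If $M \in \EKP$ is regular, then $\Hom(Z_\lambda,\tau^{-1}M) = 0$.
\item The module $Z_\lambda$ is quasi-simple, and $\tau^i Z_\lambda$ lies in $\EKP$ for $i \leq 0$ and in $\EIP$ for $i \geq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ A map $Z_\lambda \to Z_\mu$ lifts to the resolutions, so it is induced by matrices $G,H \in k^{2\times 2}$ with $GA_\lambda = A_\mu H$. Comparing the coefficients of $\gamma_1$ and of $\gamma_3$ gives $G = H = \diag(a,b)$ for some $a,b \in k$. The coefficients of $\gamma_2$ then give $a = b$ and $b\lambda = b\mu$.

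$(b)$ Take $M = Z_\mu$ in \eqref{resolution} and use $2r-2 > 2$. Regularity follows from $(a)$ and (R1).

$(c)$ Let $\alpha \neq 0$ and $(x,y) \neq 0$. The vector $(x\alpha,y\alpha)$ is non-zero and has linearly dependent entries, so by \eqref{independent} it is not in $A_\lambda k^2$. Hence $Z_\lambda^\alpha$ is injective.

By (R1), the map $(\tau Z_\lambda)^\alpha$ is dual to the map $\Ext(Z_\lambda,P_1) \to \Ext(Z_\lambda,P_2)$ induced by $\alpha \colon P_1 \to P_2$. By \eqref{resolution}, the latter is
\[ k^2 \to V^2/A_\lambda^{\mathrm{tr}}k^2, \quad (x,y) \mapsto (x\alpha,y\alpha) + A_\lambda^{\mathrm{tr}}k^2 .\]
As $A_\lambda$ is symmetric, this is the injective map $Z_\lambda^\alpha$. Hence $(\tau Z_\lambda)^\alpha$ is surjective.

$(d)$ By (R2), $(c)$ and Lemma \ref{Torsion} we have $\Hom(Z_\lambda,\tau^{-1}M) \cong \Hom(\tau Z_\lambda,M) = 0$.

$(e)$ Part $(d)$ gives $\Hom(Z_\lambda,\tau^{-1}Z_\lambda) = 0$, so $Z_\lambda$ is quasi-simple by (R4). The rest follows from $(c)$ and \eqref{cones}.
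\end{proof}

\begin{Remark}
For $r = 3$, the module $Z_0$ describes the multiplication of linear by quadratic binary forms. Such modules are familiar from Schwarzenberger's vector bundles, see \cite{BF}.
\end{Remark}

\section{The main theorem}

Fix $n \in \NN_0$ and put $N := Z_0[n+1]$. Let $\lambda \in k \setminus \{0\}$. Since $\cK_r$ is hereditary, the inclusion $Z_0 \subseteq N$ induces a surjection $\Ext(N,Z_\lambda) \to \Ext(Z_0,Z_\lambda)$. By \ref{Bricks}$(b)$ we can therefore choose an exact sequence
\[ 0 \to Z_\lambda \to E_\lambda \xrightarrow{\ p\ } N \to 0 \]
whose pullback to $Z_0$ does not split. In particular, the sequence itself does not split.

\begin{Theorem}\label{Main}
Let $\lambda,\mu \in k \setminus \{0\}$.
\begin{enumerate}
\item The module $E_\lambda$ is indecomposable and quasi-simple in a regular component $\cC_\lambda$.
\item We have $M_{\cC_\lambda} = E_\lambda$ and $\cW(\cC_\lambda) = n$.
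\item If $\cC_\lambda = \cC_\mu$, then $\lambda = \mu$.
\end{enumerate}
Consequently, the set of regular components of width $n$ is in bijection with $k$.
\end{Theorem}

\begin{proof}
Write $E := E_\lambda$. By (R2) and (R3), the module $E$ is regular, and for each $m \in \ZZ$ the module $\tau^m E$ has a filtration whose factors, from bottom to top, are
\begin{equation}\label{factors}
\tau^m Z_\lambda,\quad \tau^m Z_0,\quad \tau^{m-1}Z_0,\quad \ldots,\quad \tau^{m-n}Z_0 .
\end{equation}
For $m = 0$ these lie in $\EKP$ by \ref{Bricks}$(e)$, so $E \in \EKP$. By \ref{Bricks}$(a)$ and $(d)$, there is no non-zero map from $Z_\lambda$ to any of the factors $Z_0,\tau^{-1}Z_0,\ldots,\tau^{-n}Z_0$ of $N$. Hence
\begin{equation}\label{vanishing}
\Hom(Z_\lambda,N) = 0 .
\end{equation}

$(a)$ Let $e \in \End(E)$ be idempotent. By \eqref{vanishing} it maps the indecomposable module $Z_\lambda$ into itself. Replacing $e$ by $1-e$ if necessary, we may assume $e(Z_\lambda) = 0$. Then $e = sp$ for some $s \colon N \to E$, and $ps$ is the idempotent that $e$ induces on $N$. Since $N$ is indecomposable and $p$ does not split, we get $ps = 0$. Thus $e = e^2 = spsp = 0$, and $E$ is indecomposable.

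Suppose that $E$ is not quasi-simple. By (R4) there is an irreducible epimorphism $g \colon E \to F$ with $0 \neq F \subseteq \tau^{-1}E$. Since $E \in \EKP$, \ref{Bricks}$(d)$ yields
\[ \Hom(Z_\lambda,F) = 0 \quad \text{and} \quad \Hom(Z_0,F) = 0.\]
The first equality shows that $g = hp$ for some $h \colon N \to F$. As $g$ is irreducible and $p$ is not injective, $h$ is a split epimorphism. Since $N$ is indecomposable, $h$ is an isomorphism. But then $Z_0 \subseteq N$ embeds into $F$, contradicting the second equality.

$(b)$ We use \eqref{factors} together with \ref{Bricks}$(e)$ and Lemma \ref{Torsion}. We know that $E \in \EKP$, whereas $\tau E \notin \EKP$ because of its submodule $\tau Z_\lambda \in \EIP$. All factors of $\tau^{n+1}E$ lie in $\EIP$, so $\tau^{n+1}E \in \EIP$, whereas $\tau^n E \notin \EIP$ because of its factor module $Z_0 \in \EKP$. As $E$ is quasi-simple, \eqref{cones} gives $M_{\cC_\lambda} = E$ and $W_{\cC_\lambda} = \tau^{n+1}E$. Hence $\cW(\cC_\lambda) = n$.

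$(c)$ If $\cC_\lambda = \cC_\mu$, then $E_\lambda \cong E_\mu$ by $(b)$, so $Z_\lambda$ embeds into $E_\mu$. By \eqref{vanishing} the image lies in $Z_\mu$, and \ref{Bricks}$(a)$ forces $\lambda = \mu$.

Since $k$ is infinite, we have found $|k \setminus \{0\}| = |k|$ components of width $n$. On the other hand, a module is given by finitely many matrices over $k$. So there are at most $|k|$ isomorphism classes of modules, and hence at most $|k|$ components.
\end{proof}

\section{An application to the quasi-rank}

We keep the notation of the previous section.

\begin{proposition}\label{Rank}
For all $\lambda \in k\setminus\{0\}$ we have $\rk(\cC_\lambda) = 1-n$.
\end{proposition}

\begin{proof}
Write $E := E_\lambda$ and let $m \geq 1-n$. The module $L := \tau^{m+n}Z_\lambda$ lies in $\EIP$ and not in $\EKP$, so $\dim_k L_1 > \dim_k L_2$. Now \eqref{resolution} gives $\Hom(Z_0,L) \neq 0$. Using (R2) and \eqref{factors} we obtain a non-zero composite
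\[ E \twoheadrightarrow \tau^{-n}Z_0 \to \tau^m Z_\lambda \hookrightarrow \tau^m E .\]
It vanishes on $Z_\lambda$, so $\rad(E,\tau^m E) \neq 0$.

It remains to show that $\rad(E,\tau^{-n}E) \cong \rad(\tau^n E,E)$ is zero. We first check that $\Hom(Z_0,E) = 0$. By \ref{Bricks}$(d)$ we have $\Hom(Z_0,N/Z_0) = 0$, so every map $Z_0 \to N$ is a scalar multiple of the inclusion. By the choice of our sequence, the inclusion does not factor through $p$. Hence every map $Z_0 \to E$ has its image in $Z_\lambda$, and it is zero by \ref{Bricks}$(a)$.

Now let $f \colon \tau^n E \to E$ be non-invertible, and let $U$ be the kernel of the epimorphism $\tau^n E \to Z_0$ given by \eqref{factors}. If $n \geq 1$, all factors of $U$ lie in $\EIP$, so $f(U) = 0$ by Lemma \ref{Torsion}. If $n = 0$, then $U = Z_\lambda$ and $f$ is nilpotent. By \eqref{vanishing} it restricts to an element of $\End(Z_\lambda) = k$, and again $f(U) = 0$. In both cases $f$ factors through $Z_0$, so $f = 0$.
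\end{proof}

\begin{corollary}
Every integer $q \leq 1$ is the quasi-rank of exactly $|k|$ regular components of $\cK_r$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Main} and Proposition \ref{Rank} with $n = 1-q$, and recall that there are at most $|k|$ components in total.
\end{proof}

\end{document}
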